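\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\quadric}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Large cliques extend to Bruen chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Lansdown and Van de Voorde showed that the Bruen chains of $\PG(3,q)$ correspond to the $(q+1)/2$-cliques of a graph $\Gamma_X$. We show that, for $q$ prime, every clique of $\Gamma_X$ with more than $(3q-7)/8$ vertices extends to a unique Bruen chain. This bound is sharp for $q=13$. It follows that the clique number of $\Gamma_X$ is either $(q+1)/2$ or at most $(3q-7)/8$. We also give an extension theorem, with a shorter range, for all odd prime powers.
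\end{abstract}

\maketitle

\section{Introduction}

Non-Desarguesian translation planes of order $q^2$ can be constructed by exchanging part of a regular spread of $\PG(3,q)$ for other lines covering the same points. Bruen \cite{Bruen} proposed doing this with a family of mutually intersecting reguli. The reguli of a regular spread correspond to the conics, or \emph{circles}, of an elliptic quadric $\quadric$ of $\PG(3,q)$. In these terms, for an odd prime power $q\ge5$, a \emph{Bruen chain} is a set of $(q+3)/2$ circles such that any two have two common points and no three have a common point. We identify a circle with the pole of its plane, so a Bruen chain is also a set of points off $\quadric$.

Chains exist for $5\le q\le 37$, $q\ne 29$, and it is conjectured that there are none for $q>37$ (see \cite{BLV}). This was verified by computer for $q\le 49$ by Cardinali et al.\ \cite{CDPT}, and for $q\le 97$ by Bamberg, Lansdown and Van de Voorde \cite{BLV}.

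The latter authors introduced the following graph $\Gamma_X$, where $X$ is a point off $\quadric$. Its vertices are the points $A\neq X$ of the same isometry type as $X$ for which the line $XA$ misses $\quadric$. Two vertices $A,B$ are adjacent if $X\notin AB$ and the tangent cones to $\quadric$ with vertices $X$, $A$, $B$ have no common point off $\quadric$. They proved that a clique has at most $(q+1)/2$ vertices, and that the cliques attaining this bound are the sets $\mathcal B\setminus\{X\}$, where $\mathcal B$ is a Bruen chain through $X$ \cite[Corollary 3.3 and Theorem 1.2]{BLV}. We show that, over a prime field, about three quarters of this size already forces a chain.

\begin{theorem}\label{main}
Let $q\ge5$ be prime. Every clique of $\Gamma_X$ with more than $(3q-7)/8$ vertices is contained in a unique Bruen chain through $X$.
\end{theorem}

\begin{cor}\label{gap}
Let $q\ge5$ be prime. The maximal cliques of $\Gamma_X$ with more than $(3q-7)/8$ vertices are in one-to-one correspondence with the Bruen chains through $X$. In particular, the clique number satisfies
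\[
\omega(\Gamma_X)=\frac{q+1}{2}\qquad\text{or}\qquad \omega(\Gamma_X)\le\frac{3q-7}{8},
\]
according as $\PG(3,q)$ does or does not have a Bruen chain.
\end{cor}

For $q=13$ there is a clique with exactly $(3q-7)/8$ vertices that does not extend (Proposition \ref{sharp}). For $q=29$ and $q=41$, where there are no chains, the corollary bounds the clique number by $10$ and $14$. The values computed in \cite{BLV} are $9$ and $13$.

For prime powers we obtain the following.

\begin{theorem}\label{powers}
Let $q\ge5$ be a power of an odd prime $p$. A clique of $\Gamma_X$ with $(q+1)/2-t$ vertices is contained in a unique Bruen chain through $X$ if
\[
t\le \frac{\sqrt q}{2}\quad\text{($q$ a square)},\qquad\text{or}\qquad
t\le \frac{q}{2\sqrt{q/p}+12}\quad\text{($q$ a nonsquare)}.
\]
\end{theorem}

Both theorems follow from Theorem \ref{general}. We do not settle the conjecture on $q>37$, and we do not know whether Theorem \ref{main} holds for all prime powers.

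The plan of the proof comes from the theory of plane arcs. Segre \cite{Segre} used his lemma of tangents to attach an algebraic curve to an arc, and Voloch \cite{V1,V2} applied the method of St\"ohr and Voloch \cite{SV} to the components of that curve. An extension theorem for the related partial flocks is due to Sziklai \cite{Sziklai}. Here, adjacency in $\Gamma_X$ supplies exactly the signs needed to construct a curve of bidegree $(t,t)$ from a clique with $(q+1)/2-t$ vertices. A direct St\"ohr--Voloch count on this curve would allow $t$ up to about $q/12$. The additional ingredient is an identity satisfied by the curve (Proposition \ref{identity}), which takes us to $t\le(q+9)/8$.

\section{Cliques as sets of circles}

Throughout, $q\ge5$ is a power of an odd prime $p$, and $\chi$ is the quadratic character of $\F_q$. A superscript $(q)$ raises all entries of a vector or matrix, or all coefficients of a form, to the power $q$. For column vectors of length two, we put $[a,b]=a_0b_1-a_1b_0$.

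\subsection{A Hermitian matrix model}

Let $V$ be the $\F_q$-space of $2\times2$ matrices $v$ over $\F_{q^2}$ with $v^{(q)}=v^\top$. The determinant is an elliptic quadratic form on $V$, with bilinear form $B(v,w)=\frac12\operatorname{tr}(v\operatorname{adj}w)$. We may take it to define $\quadric$, and assume that the points of the isometry type of $X$ are spanned by matrices of determinant $1$. The points of $\quadric$ are spanned by the matrices $\operatorname{adj}(x^{(q)}x^\top)$, where $\langle x\rangle\in\PG(1,q^2)$. Such a point lies in $\langle v\rangle^\perp$ if and only if $x^\top vx^{(q)}=0$.

We work on the surface $\Sigma=\mathbb P^1\times\mathbb P^1$ over $\overline{\F}_q$, with coordinate vectors $x,y$. Put
\[
\varphi(x,y)=(y^{(q)},x^{(q)}),\qquad G=[x^{(q)},y],\qquad H=[y^{(q)},x].
\]
A point of $\Sigma$ is \emph{rational} if it is fixed by $\varphi$, that is, if $G=H=0$. The rational points are the points $(x,x^{(q)})$ with $\langle x\rangle\in\PG(1,q^2)$, and we identify them with the points of $\quadric$. The image under $\varphi$ of a curve $f=0$ is the curve $f^*=0$, where $f^*(x,y)=f^{(q)}(y,x)$.

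For nonsingular $v\in V$, put
\[
\mu_v=\begin{pmatrix}0&1\\-1&0\end{pmatrix}v^\top,\qquad
\ell_v(x,y)=x^\top vy=[\mu_vx,y].
\]
Direct calculation gives
\begin{equation}\label{mu}
\det\mu_v=\det v,\qquad \mu_v^{(q)}\mu_v=-(\det v)I.
\end{equation}
The curve $\ell_v=0$ is parametrised by $x\mapsto(x,\mu_vx)$. Its $q+1$ rational points form the circle with pole $\langle v\rangle$, and we call the curve itself a circle too. The restrictions of $G$ and $H$ to a circle are nonzero binary forms of degree $q+1$. So each has a simple zero at every rational point of the circle, and no other zero.

Every irreducible $\varphi$-invariant curve of bidegree $(1,1)$ is a circle. Indeed, its matrix $v$ is nonsingular and satisfies $v^{(q)}=cv^\top$ for some scalar $c$, and then $\lambda v\in V$ whenever $\lambda^{q-1}=c^{-1}$.

\subsection{The cone condition as a rule of signs}

Let $X=\langle v_1\rangle$, and let $\langle v_i\rangle,\langle v_j\rangle$ be vertices of $\Gamma_X$ not collinear with $X$, where all three matrices have determinant $1$. Write $b_{ij}=B(v_i,v_j)$. By \cite[Lemmas 2.3 and 3.4, Corollary 3.5]{BLV}, we have $\chi(b_{1i}^2-1)=\chi(b_{1j}^2-1)=-1$, and the two vertices are adjacent if and only if
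\begin{equation}\label{cone}
\chi(b_{ij}^2-1)=-1\quad\text{and}\quad
\chi\bigl((2b_{1i}+2)(2b_{1j}+2)(2b_{ij}-2)\bigr)=1.
\end{equation}
(In the notation of \cite{BLV}, our three vectors are $1/2$, $\alpha/a$ and $\beta/b$.)

Fix a clique $\mathcal K=\{\langle v_2\rangle,\dots,\langle v_k\rangle\}$, with $\det v_i=1$. For $1\le i\le k$, write $\mu_i=\mu_{v_i}$ and $\ell_i=\ell_{v_i}$, and let $C_i$ be the circle $\ell_i=0$. Put
\[
t=\frac{q+1}2-|\mathcal K|=\frac{q+3}{2}-k.
\]
The polar of an external line is a secant line, so any two of the $C_i$ share two rational points. Their intersection number is $2$, so they meet transversally there and nowhere else.

\begin{lemma}\label{signs}
There are signs $c_1,\dots,c_k\in\{1,-1\}$ such that
\[
\lambda^{(q+1)/2}=-c_ic_j
\]
whenever $i\ne j$ and $\mu_ja=\lambda\mu_ia$ for a nonzero vector $a$. Moreover, no three of the $C_i$ have a common point.
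\end{lemma}

\begin{proof}
The matrix $\mu_i^{-1}\mu_j$ has determinant $1$ and trace $2b_{ij}$, so $\lambda+\lambda^{-1}=2b_{ij}$. Since $b_{ij}^2-1$ is a nonsquare, $\lambda^q=\lambda^{-1}$. Hence
\[
\chi(2b_{ij}+2)=\left(\frac{(1+\lambda)^2}{\lambda}\right)^{(q-1)/2}
=\lambda^{-1}\lambda^{-(q-1)/2}=\lambda^{(q+1)/2}.
\]
Take $c_1=1$ and $c_i=-\chi(2b_{1i}+2)$ for $i>1$. As $\chi(2b_{ij}-2)=-\chi(2b_{ij}+2)$, the first assertion follows from \eqref{cone}.

At a common point of $C_i,C_j,C_l$, the values of $\lambda$ for the pairs $(i,j)$, $(j,l)$, $(l,i)$ would have product $1$. But their $(q+1)/2$-th powers have product $-1$.
\end{proof}

\subsection{The curve through the holes}

For the rest of this section, assume that $1\le t<k$. A \emph{hole} is a rational point on exactly one of $C_1,\dots,C_k$. By Lemma \ref{signs}, each $C_i$ has $q+1-2(k-1)=2t$ holes. Let $F=\ell_1\cdots\ell_k$, and let $D$ be the curve $F=0$.

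\begin{lemma}\label{unique}
Up to a scalar, there is at most one form of bidegree $(t,t)$ whose zeros on $D$ are precisely the holes. Consequently, at most one Bruen chain contains $C_1,\dots,C_k$.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be two such forms. On $C_i$ they are binary forms of degree $2t$ with the same $2t$ distinct zeros, so $T'/T$ is constant on $C_i$. The constants for $C_i$ and $C_j$ agree, since these circles share a point that is not a hole. So $F$ divides $T'-cT$ for some $c$, and $T'=cT$ because $t<k$.

In a Bruen chain, each rational point of a circle lies on exactly one other circle. So if a chain contains $C_1,\dots,C_k$, then the product of the equations of its $t$ remaining circles is a form of the above kind.
\end{proof}

The next result plays the role of Segre's lemma of tangents.

\begin{prop}\label{curve}
There is a form $T$ of bidegree $(t,t)$ such that, for each $i$,
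\begin{equation}\label{restriction}
T(x,\mu_ix)\prod_{j\ne i}\ell_j(x,\mu_ix)=c_i\,G(x,\mu_ix).
\end{equation}
The zeros of $T$ on $D$ are precisely the holes.
\end{prop}

\begin{proof}
The quotient
\[
\tau_i(x)=\frac{G(x,\mu_ix)}{\prod_{j\ne i}[\mu_jx,\mu_ix]}
\]
is a binary form of degree $2t$ whose zeros are the holes of $C_i$. We regard it as a section of $\mathcal O(t,t)$ on $C_i$, with value $\lambda^t\tau_i(x)$ at $(x,\lambda\mu_ix)$.

Consider a common point of $C_i$ and $C_j$, with first coordinate vector $a$. Then $\mu_ja=\lambda\mu_ia$ and, as the point is rational, $a^{(q)}=\kappa\mu_ia$, for nonzero scalars $\lambda,\kappa$. Choose $a'$ with $[a,a']=1$, and put $x=a+\alpha a'$. Modulo $\alpha^2$, we have
\[
G(x,\mu_ix)\equiv\kappa\alpha,\qquad G(x,\mu_jx)\equiv\kappa\lambda^{-1}\alpha.
\]
The factors $[\mu_jx,\mu_ix]$ and $[\mu_ix,\mu_jx]$ in the two denominators differ by a sign and have a simple zero at $\alpha=0$. For each of the $k-2$ other indices $l$, we have $[\mu_la,\mu_ja]=\lambda[\mu_la,\mu_ia]\neq0$. Therefore $\tau_j(a)=-\lambda^{1-k}\tau_i(a)$. Since $1-k=t-(q+1)/2$, Lemma \ref{signs} gives
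\[
c_j\tau_j(a)=\lambda^tc_i\tau_i(a).
\]

So the sections $c_i\tau_i$ agree at the singular points of $D$. These are ordinary double points, and hence the $c_i\tau_i$ define a section of $\mathcal O(t,t)$ on $D$. It extends to $\Sigma$, because $H^1(\Sigma,\mathcal O(t-k,t-k))=0$.
\end{proof}

\begin{lemma}\label{components}
The curve $T=0$ is reduced and is nonsingular at every hole. Its tangent at a hole lies in neither ruling of $\Sigma$. Each irreducible component is $\varphi$-invariant, has bidegree $(d,d)$ for some $d\ge1$, and contains exactly $2dk$ holes.
\end{lemma}

\begin{proof}
The restriction of $T$ to $C_i$ has only simple zeros. So the curve is nonsingular at the holes and meets $C_i$ transversally. Every component meets $C_i$, and so contains a hole. Hence the curve is reduced.

The circles $C_i$ and the holes are $\varphi$-invariant, so $T^*$ is a scalar multiple of $T$ by Lemma \ref{unique}. If the gradient of $T$ in one of $x,y$ vanished at a hole, then so would the gradient of $T^*$ in the other, and the hole would be singular. This proves the assertion on tangents.

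A hole lies on only one component, which is therefore $\varphi$-invariant. As $\varphi$ interchanges the two rulings, the component has bidegree $(d,d)$. It meets each $C_i$ in $2d$ distinct holes.
\end{proof}

\section{The components of the curve}

In this section we assume that
\begin{equation}\label{range}
1\le t\le\frac{q+9}{8},\qquad\text{that is,}\qquad t\ge1\ \text{ and }\ k\ge 3t-3.
\end{equation}
This implies $k>t$ and $k>2t-2$. (For $t=1$, note that $k\ge3$.) The form $P=FT$ has degree $(q+3)/2$ in each of $x$ and $y$.

Let $\mathcal C$ be a component of $T=0$, of bidegree $(d,d)$. Let $K$ be its function field over $\overline{\F}_q$, and let $g$ be the genus of $K$. The arithmetic genus of $\mathcal C$ is $(d-1)^2$, so
\begin{equation}\label{genus}
2g-2\le 2d(d-2).
\end{equation}
We now take $x,y\in K^2$ to be coordinate vectors of the generic point of $\mathcal C$. When computing orders at a place, we scale each vector so that its entries are regular there and do not both vanish.

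By Euler's formula, the gradient of $P$ in $x$ annihilates $x$ on $\mathcal C$. So it is the linear form $P_x\cdot[x,\,\cdot\,]$ for some $P_x\in K$. Define $P_y$ in the same way, and put $\xi=[x,\mathrm dx]$ and $\eta=[y,\mathrm dy]$. Then $P_x,P_y,\xi,\eta$ have nonnegative order at every place, and differentiating $P=0$ gives
\begin{equation}\label{dP}
P_x\xi+P_y\eta=0.
\end{equation}

\begin{lemma}\label{local}
At a hole of $\mathcal C$, both $G$ and $H$ have order $1$, and both $\xi$ and $\eta$ have order $0$. Put
\[
u=\frac{P_xP_y}{GH},\qquad \theta=\frac{G^2\xi}{H^2\eta},\qquad \psi=\frac{\mathrm d\theta}{\theta}.
\]
Then $u$ and $\psi$ do not depend on the scaling of $x$ and $y$, and both $u-1$ and $\psi$ vanish at every hole of $\mathcal C$.
\end{lemma}

\begin{proof}
Both $P_xP_y$ and $GH$ have bidegree $(q+1,q+1)$. Rescaling $x$ or $y$ multiplies $\theta$ by a $q$-th power. So $u$ and $\psi$ are independent of the scaling.

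Let the hole be $(a,b)$, where $b=\mu_ia$, and write $a^{(q)}=\kappa b$. By \eqref{mu}, $b^{(q)}=-\kappa a$. Choose $a'$ with $[a,a']=1$, and use the affine coordinates $\alpha,\beta$ given by
\[
x=a+\alpha a',\qquad y=b+\beta\mu_ia'.
\]
Then $\xi=\mathrm d\alpha$ and $\eta=\mathrm d\beta$, while $P_x$ and $P_y$ are the partial derivatives of $P$ in $\alpha$ and $\beta$. Also,
\[
\ell_i=\beta-\alpha,\qquad G=\kappa\beta+O(\alpha^q),\qquad H=-\kappa\alpha+O(\beta^q).
\]
Near the hole, $\mathcal C$ has equation $P/\ell_i=0$. Let $A_1\alpha+A_2\beta$ be the linear part of $P/\ell_i$. We have $A_1A_2\ne0$ by Lemma \ref{components}, and $A_1+A_2=c_i\kappa$ by \eqref{restriction}. So $\alpha$ is a local parameter on $\mathcal C$, and
\[
\beta=\sigma\alpha+\rho\alpha^2+O(\alpha^3),\qquad \sigma=-A_1/A_2\ne0,
\]
for some scalar $\rho$. This gives the four orders.

Since $(\sigma-1)A_2=-c_i\kappa$, on $\mathcal C$ we have
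\[
P_x=c_i\kappa\sigma\alpha+O(\alpha^2),\qquad P_y=-c_i\kappa\alpha+O(\alpha^2).
\]
So $P_xP_y$ and $GH$ have the same leading term $-\kappa^2\sigma\alpha^2$, and $u=1$ at the hole. Finally,
\[
\theta=\frac{(\sigma+\rho\alpha)^2}{\sigma+2\rho\alpha}+O(\alpha^2)=\sigma+O(\alpha^2),
\]
so $\psi$ vanishes at the hole.
\end{proof}

\begin{prop}\label{identity}
The identity $P_xP_y=GH$ holds on $\mathcal C$.
\end{prop}

\begin{proof}
The form $GH$ has $2d(q+1)$ zeros on $\mathcal C$, counted with multiplicity. The holes account for $4dk$ of them, and are not poles of $u$. So the pole divisor of $u$ has degree at most
\[
2d(q+1)-4dk=2d(2t-2)<2dk.
\]
But $u-1$ vanishes at the $2dk$ holes of $\mathcal C$. Hence $u=1$.
\end{proof}

Up to a factor, $\psi$ is the St\"ohr--Voloch determinant \cite{SV} of the space curve $\mathcal C$. It could have poles at the zeros of $G$ and $H$, as well as at those of $\xi$ and $\eta$. Proposition \ref{identity} shows that only the latter need to be counted.

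\begin{prop}\label{constant}
We have $\mathrm d\theta=0$.
\end{prop}

\begin{proof}
Consider a place at which $\xi$ and $\eta$ have order $0$, so that both projections of $\mathcal C$ to $\mathbb P^1$ are unramified there. The points $\langle x^{(q)}\rangle$ and $\langle y^{(q)}\rangle$ are constant up to terms of order $q$, so $\ord G$ and $\ord H$ lie in $\{0,1\}$. By \eqref{dP}, $\ord P_x=\ord P_y$. Proposition \ref{identity} now shows that $\ord G+\ord H$ is even. Hence $\ord G=\ord H$, so $\theta$ is a unit and $\psi$ is regular at this place.

Each of $\xi,\eta$ has $2g-2+2d$ zeros by the Riemann--Hurwitz formula, and all poles of $\psi$ are simple. So if $\psi\neq0$, then by \eqref{genus} its number of zeros is at most
\[
(2g-2)+2(2g-2+2d)\le 2d(3d-4).
\]
This is less than $2dk$, since $d\le t$ and $k\ge3t-3$. But $\psi$ vanishes at all $2dk$ holes of $\mathcal C$.
\end{proof}

For a nonzero vector $w$ over $K$, let $\hgt(w)=-\sum\min_j\ord w_j$, where the sum is over all places. This \emph{height} is unchanged by scaling $w$. If a prime denotes differentiation with respect to a separating element of $K$, then
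\begin{equation}\label{wronskian}
\hgt(w\wedge w')\le2\hgt(w)+(2g-2),\qquad
\hgt(w\wedge w'\wedge w'')\le3\hgt(w)+3(2g-2),
\end{equation}
whenever the exterior products are nonzero. To see this, at each place rescale $w$ and differentiate with respect to a local parameter instead. The two products change by the second and third powers of the scaling factor, and by the first and third powers of the derivative of the change of variable.

\begin{lemma}\label{degree}
If $d\ge2$, then there is a power $r$ of $p$ such that
\[
p\le r<2d\qquad\text{and}\qquad q\le 12+2(r+6)(d-2).
\]
\end{lemma}

\begin{proof}
Scale so that $x=(1,\alpha)^\top$ and $y=(1,\beta)^\top$. Then $G=\beta-\alpha^q$ and $H=\alpha-\beta^q$, and the definition of $\theta$ reads $\mathrm d(1/H)=\theta\,\mathrm d(1/G)$. By Proposition \ref{constant}, both $\theta$ and $\gamma=1/H-\theta/G$ have differential zero, and so lie in $K^p$. Hence the polynomial
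\[
\Lambda(Y,Z)=(Z-\alpha^q)-\theta(Y-\beta^q)-\gamma(Y-\beta^q)(Z-\alpha^q)
\]
has coefficients in $K^p$. It vanishes at $(\alpha,\beta)$ and at $(\beta^q,\alpha^q)$, and its $2\times2$ coefficient matrix has determinant $\theta\ne0$.

Scale $\Lambda$ so that one coefficient is $1$. As $d\ge2$, the entries of $e=(1,\alpha,\beta,\alpha\beta)$ are linearly independent over $\overline{\F}_q$, so not all coefficients of $\Lambda$ are constant. We can therefore write
\[
\Lambda=w_0^r+w_1^rY+w_2^rZ+w_3^rYZ,
\]
where $r\ge p$ is a power of $p$, one entry of $w=(w_0,\dots,w_3)\in K^4$ is $1$, and some entry is not in $K^p$.

Let $z$ be a place at which $w$ and $e$ are regular. The function
\[
\sum_j w_j(z)^re_j=\sum_j(w_j(z)-w_j)^re_j
\]
is nonzero, has at most $2d$ poles, and vanishes to order at least $r$ at $z$. As $r$ is odd, $r<2d$.

By \eqref{range}, $r<2t<q$, so $s=q/r$ is a multiple of $p$. Taking the $r$-th root of $\Lambda(\beta^q,\alpha^q)=0$ gives
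\[
(w_0+w_1\beta^s)+(w_2+w_3\beta^s)\alpha^s=0.
\]
Differentiating with respect to $\alpha$ gives the same equation with $w'$ in place of $w$. So $\beta^s$ is a root of
\[
(w_0+w_1Y)(w_2'+w_3'Y)-(w_2+w_3Y)(w_0'+w_1'Y).
\]
This polynomial is nonzero, because $w_0w_3\ne w_1w_2$ and $w,w'$ are linearly independent. Its coefficients are sums of coordinates of $w\wedge w'$. By Gauss's lemma, the height of a factor of a polynomial is at most the height of the polynomial. So \eqref{wronskian} gives
\begin{equation}\label{first}
sd=\hgt(1,\beta^s)\le 2\hgt(w)+2g-2.
\end{equation}

Next, the vector $(w_0^r,\dots,w_3^r)$ annihilates $e$, $e'$ and $e''$. These three vectors are linearly independent, since $e''=(0,0,\beta'',2\beta'+\alpha\beta'')$ and $\beta'\ne0$. As $\hgt(e)=2d$, we obtain
\begin{equation}\label{second}
r\hgt(w)=\hgt(e\wedge e'\wedge e'')\le 6d+3(2g-2).
\end{equation}
Together, \eqref{first} and \eqref{second} give $qd\le12d+(r+6)(2g-2)$. The result follows from \eqref{genus}.
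\end{proof}

\section{Extending cliques to Bruen chains}

We can now prove a statement that contains both theorems of the introduction.

\begin{theorem}\label{general}
Let $\mathcal K$ be a clique of $\Gamma_X$ with $(q+1)/2-t$ vertices, where $t\le(q+9)/8$. Suppose that every power $r$ of $p$ with $p\le r<2t$ satisfies $2(r+6)t\le q$. Then $\mathcal K$ is contained in a unique Bruen chain through $X$.
\end{theorem}

\begin{proof}
If $t=0$, then $C_1,\dots,C_k$ form a Bruen chain by Lemma \ref{signs}. So let $t\ge1$. If $T=0$ had a component with $d\ge2$, then Lemma \ref{degree} would give a power $r$ of $p$ with $p\le r<2t$ and $q<2(r+6)t$, contrary to the hypothesis. So by Lemma \ref{components}, the curve $T=0$ is a union of $t$ distinct circles, none of which is a $C_i$. Hence $P=0$ is a union of $(q+3)/2$ distinct circles.

Let $C$ be one of these circles, with equation $\ell=0$. We claim that the restriction of $P/\ell$ to $C$ has a simple zero at every rational point, and no other zero. For $C=C_i$, this is \eqref{restriction}. Otherwise $C$ is a component of $T=0$. The gradients of $\ell$ in $x$ and in $y$ vanish nowhere, so $P_x$ and $P_y$ have the same order as $P/\ell$ at each point of $C$. By Proposition \ref{identity},
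\[
2\ord(P/\ell)=\ord G+\ord H.
\]
The right-hand side is $2$ at the rational points of $C$ and $0$ elsewhere, which proves the claim.

It follows that every other circle meets $C$ in two distinct rational points, and that no point of $C$ lies on two other circles. So the $(q+3)/2$ circles form a Bruen chain. It is unique by Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{gap}]
The condition $|\mathcal K|>(3q-7)/8$ says that $8t<q+11$. As $q$ is odd, $8t\le q+9$. Then $2t<q=p$, so there is no power $r$ to consider, and Theorem \ref{general} applies. The corollary follows, since a Bruen chain through $X$ gives a clique of the largest possible size $(q+1)/2$ by \cite[Theorem 1.2]{BLV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
In both cases $t\le(q+9)/8$. Let $r$ be a power of $p$ with $p\le r<2t$.

If $q$ is a square, then $r<\sqrt q$, so $r\le\sqrt q/p$ and $q\ge p^4\ge81$. Hence
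\[
2(r+6)t\le q/3+6\sqrt q\le q.
\]
If $q$ is a nonsquare, then $r<2t<\sqrt{pq}$, so $r\le\sqrt{q/p}$, and again $2(r+6)t\le q$. Now apply Theorem \ref{general}.
\end{proof}

Finally, a regular simplex shows that the inequality in Theorem \ref{main} must be strict.

\begin{prop}\label{sharp}
For $q=13$, the graph $\Gamma_X$ has a clique with $4=(3q-7)/8$ vertices that is not contained in a Bruen chain through $X$.
\end{prop}

\begin{proof}
The nonzero squares in $\F_{13}$ are $1,3,4,9,10,12$. The $4\times4$ matrix with diagonal entries $1$ and all other entries $3$ has determinant $11$, a nonsquare. So it is the Gram matrix of a basis $v_1,\dots,v_4$ of the elliptic space $V$, and we may assume that $X=\langle v_1\rangle$. Put $v_5=-(v_1+\dots+v_4)$. Then $B(v_i,v_i)=1$ and $B(v_i,v_j)=3$ for all distinct $i,j\le5$, and no three of the five points are collinear. As $3^2-1=8$ is a nonsquare and $8\cdot8\cdot4$ is a square, \eqref{cone} shows that $\langle v_2\rangle,\dots,\langle v_5\rangle$ form a clique.

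Suppose that a Bruen chain contains the five points. Here $k=5$ and $t=3$, so the chain is unique by Lemma \ref{unique}. It is therefore invariant under the isometry of order $5$ that permutes $v_1,\dots,v_5$ cyclically. This isometry must fix each of the three remaining points of the chain. However, its characteristic polynomial $Z^4+Z^3+Z^2+Z+1$ has no root in $\F_{13}$, so it fixes no point of $\PG(3,13)$.
\end{proof}

\end{document}
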